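\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,geometry,enumitem}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Eo}{\mathbb{E}^{\circ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{{\rm t}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\normal}{{\rm N}}
\newcommand{\weakconv}{\rightsquigarrow}
\newcommand{\sumin}{\sum_{i=1}^n}

\begin{document}

\title{\sc\Large Matching on an estimated propensity score\\ via contiguous sieves}
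\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Nearest neighbour matching on an estimated propensity score is a standard way of estimating an average treatment effect. Its limit distribution, due to Abadie and Imbens, is established for a modified estimator: the score must be parametric, and the maximum likelihood estimate is rounded to a grid before the matches are made. The obstacle is that the matches are redrawn by changes in the parameter far smaller than the estimation error. In this paper we derive the limit distribution of the estimator as it is actually computed, with no rounding, sample splitting or bias correction, and we allow the score to be estimated nonparametrically. The proof is carried out under a sequence of simpler models, contiguous to the true one, in which treatment follows a parametric model in coarsened covariates. Under these models the digits removed by the coarsening are independent of everything else in the design. They hardly move the fitted score, yet they determine the matches. For logit and probit scores we obtain the Abadie--Imbens limit without discretisation. For series estimates of a smooth score, the limiting variance is the semiparametric efficiency bound plus an explicit term inversely proportional to the number of matches.

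\bigskip\noindent\textit{MSC2020 subject classifications}: Primary 62E20, 62D20; secondary 62G20.
\end{abstract}

\section{Introduction}\label{sec:intro}
Propensity score matching \citep{RR83} is easy to carry out and hard to analyse. One fits a binary regression of treatment on covariates, compares each unit with the $M$ units of the other treatment arm whose fitted probabilities are closest, and averages the differences in outcome. Neighbouring fitted probabilities are about $1/n$ apart, while their estimation error is of order $n^{-1/2}$ or larger. The matches used by the estimator therefore have almost nothing in common with those based on the true score. We deal with this by the method of \emph{contiguous sieves}, proposed by \citet{LSM25} for semiparametric likelihood estimators and going back to \citet{MZ09}. The data are analysed as though they came from a growing approximating model, and the conclusion is carried over to the true distribution by contiguity.

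There is a large literature on the estimator. \citet{AI06} treated matching on known functions of the covariates. \citet{AI16} found the correction to the variance caused by estimating a parametric score. Following \citet{AW12}, their theorem concerns an estimate that has been rounded to a grid of mesh $\delta/\sqrt n$, with $\delta\to0$ after $n\to\infty$. \citet{HH24} extended this theory to a diverging number of matches. For nonparametric scores, limit theory is available for estimators that depend smoothly on the score, such as weighting \citep{HIR03} and smoothing on the fitted score \citep{HIT98,HR13,MRS16}. It is also available for regression adjusted matching on estimated transformations with a diverging number of matches \citep{CHL25}. Two questions have, to our knowledge, remained open. Does the Abadie--Imbens limit hold for the maximum likelihood estimate itself? And what is the limit distribution of nearest neighbour matching, with a fixed number of matches, on a nonparametrically estimated score?

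We answer both with one theorem, assuming that some continuous covariate has a strictly monotone effect on the score. The approximating model does two jobs. It makes the series model for the treatment correctly specified. It also makes the position of that covariate within a very short cell independent of the treatment and of the remaining covariate information. The cells can be chosen so short that the model is contiguous to the truth and the fitted score barely depends on these positions, yet so long that the positions decide who is matched with whom. The fitted score may then be held fixed while we prove a central limit theorem for the matches.

The paper is organised as follows. Section~\ref{sec:setup} defines the estimator and recalls the parametric theory. Section~\ref{sec:assumps} states the assumptions and constructs the approximating models. Section~\ref{sec:main} contains the main theorem, which rests on three propositions proved in Section~\ref{sec:noise}. Section~\ref{sec:applications} applies the theorem to parametric and to series scores, and Section~\ref{sec:concl} concludes. Technical proofs are in the appendix.

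\section{General setup and parametric theory}\label{sec:setup}
Let $(X_i,W_i,Y_i)$, $i=1,\ldots,n$, be independent copies of $(X,W,Y)\sim P$, where $W\in\{0,1\}$ is the treatment and $Y$ is the outcome. Write $p(x)=P(W=1\mid X=x)$, $p_1=p$ and $p_0=1-p$. Let $\mu_w(x)$ and $\sigma_w^2(x)$ be the mean and variance of $Y$ given $(X,W)=(x,w)$. The target is
\[
\tau=\E\{\mu_1(X)-\mu_0(X)\},
\]
which is the average treatment effect when treatment is unconfounded.

The score is fitted in the family $q_\theta(x)=F(\theta^\tr\phi(x))$, $\theta\in\R^k$, where $F$ is a link function and $\phi$ is a vector of $k$ known functions. Put $l(w,t)=w\log F(t)+(1-w)\log\{1-F(t)\}$, and let $\widehat\theta$ maximise $\sum_i l(W_i,\theta^\tr\phi(X_i))$. For each $\theta$, let $\mathcal J_i(\theta)$ consist of the $M$ units $j$ with $W_j\ne W_i$ for which $|q_\theta(X_j)-q_\theta(X_i)|$ is smallest, ties being broken by index. Let $K_i(\theta)$ be the number of the sets $\mathcal J_j(\theta)$ that contain $i$, and put $\omega_i(\theta)=1+K_i(\theta)/M$. The estimator is
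\begin{equation}\label{eq:estimator}
\widehat\tau=\frac1n\sumin(2W_i-1)\Big(Y_i-\frac1M\sum_{j\in\mathcal J_i(\widehat\theta)}Y_j\Big)
=\frac1n\sumin(2W_i-1)\,\omega_i(\widehat\theta)\,Y_i .
\end{equation}
It may be given any value when it is not defined. The quantities $k$, $\phi$ and $M$ may depend on $n$.

To describe the limit, let $t_0=F^{-1}(p)$ and
\[
\bar\mu_w(s)=\E\{\mu_w(X)\mid p(X)=s\},\qquad \xi_w=\mu_w-\bar\mu_w(p),\qquad H=\frac{\xi_1}{p}+\frac{\xi_0}{1-p}.
\]
With dots denoting derivatives of $l$ in its second argument, put
\[
S=\phi(X)\,\dot l(W,t_0(X)),\qquad I=\E\,SS^\tr,\qquad \gamma=\E\{S(W-p)H\}=\E\{F'(t_0)H\phi\},
\]
where the argument $X$ is suppressed. The variance that will appear is $V_n=V_{\rm eff}+V_{\rm match}+V_{\rm proj}$, with
\begin{align*}
V_{\rm eff}&=\Var(\mu_1-\mu_0)+\E\{\sigma_1^2/p+\sigma_0^2/(1-p)\},\\
V_{\rm match}&=\frac1{2M}\sum_{w=0}^1\E\{(\sigma_w^2+\xi_w^2)(1/p_w-p_w)\},\\
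V_{\rm proj}&=\E\{p(1-p)H^2\}-\gamma^\tr I^{-1}\gamma .
\end{align*}
The first term is the efficiency bound of \citet{Hahn98}. The third is the squared $L_2(P)$ distance from $(W-p)H$ to the linear span of the components of $S$. When $\phi$ and $M$ are fixed and the model for $p$ is correct, $V_n$ is the variance that \citet{AI16} obtained for the discretised estimator, written in a different form.

\begin{remark}
After rounding to a grid of mesh $\delta/\sqrt n$, an estimate takes one of a bounded number of values with probability close to one, and each value can be treated as deterministic. This gives no information about the parameter values between the grid points, where the matches are different. The device also breaks down when $k\to\infty$, because the number of relevant grid points is then unbounded.
\end{remark}

\section{Assumptions for contiguity and normality}\label{sec:assumps}

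\subsection{The true semiparametric model}
We write $X=(Z,U)$, where $Z\in[0,1]$ is a continuous covariate and $U$ collects the other covariates, which may be of any type. Differentiation with respect to $z$ is denoted by $\partial$. The letters $c$ and $C$ stand for positive constants that do not depend on $n$.

\begin{assumption}[Design and outcomes]\label{ass:design}
Given $U=u$, the variable $Z$ has a density $f(z\mid u)$ on $[0,1]$ with $c\le f\le C$. The functions $f$, $\mu_0$ and $\mu_1$ are Lipschitz in $z$, uniformly in $u$. Moreover, $\E(|Y|^3\mid X,W)\le C$ and $V_{\rm eff}>0$.
\end{assumption}

\begin{assumption}[Propensity score]\label{ass:score}
The link $F\colon\R\to(0,1)$ is onto and three times continuously differentiable, with $F'>0$ and $\ddot l<0$. The function $t_0$ is twice differentiable in $z$, with $|t_0|\le C$, $c\le\partial t_0\le C$ and $|\partial^2t_0|\le C$.
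\end{assumption}

The logit and probit links are covered. In a linear index model, the lower bound on $\partial t_0$ says that a continuous covariate has a nonzero coefficient, after a reflection of $Z$ if necessary.

\subsection{The parametric approximations}
Let $\kappa>0$ be a small absolute constant, specified below, and put $\Lambda=n^\kappa$.

\begin{assumption}[Sieve]\label{ass:sieve}
For all large $n$ we have $k\le\Lambda$, $M\le\Lambda$ and $\sup_x\|\partial^j\phi(x)\|\le\Lambda$ for $j=0,1,2$, and the smallest eigenvalue of $\E\,\phi\phi^\tr$ is at least $1/\Lambda$. There are vectors $\theta_*=\theta_{*,n}$ such that
\[
\sqrt n\,\|\theta_*^\tr\phi-t_0\|_\infty\to0\qquad\text{and}\qquad\|\partial(\theta_*^\tr\phi-t_0)\|_\infty\to0 .
\]
\end{assumption}

We write $a\lesssim b$, or $a=\tO(b)$, if $|a|\le\Lambda^Ab$ for all large $n$, where $A$ is an absolute constant that does not depend on $\kappa$. Constants $C$ and powers of $\log n$ are absorbed by this notation. Only finitely many such bounds are used, and we take $\kappa$ so small that every factor $\Lambda^A$ that occurs is at most $n^{1/100}$. Note that $\|\theta_*\|\lesssim1$ by the eigenvalue condition.

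Divide $[0,1]$ into cells of length $h=1/\lceil n^{5/6}\rceil$. Let $\tilde Z$ be the midpoint of the cell that contains $Z$, and put $\tilde X=(\tilde Z,U)$. The approximating distribution $Q=Q_n$ is defined as follows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\tilde X$ has the same distribution as under $P$.
\item Given $\tilde X$, the treatment $W$ is Bernoulli with parameter $\tilde p=q_{\theta_*}(\tilde X)$.
\item The \emph{offset} $Z-\tilde Z$ is uniform on $(-h/2,h/2)$ and independent of $(\tilde X,W)$.
\item Given $(X,W)$, the outcome $Y$ has the same distribution as under $P$.
\end{enumerate}

\begin{lemma}\label{lem:contig}
We have $\|{\rm d}Q/{\rm d}P-1\|_\infty=o(n^{-1/2})$. Consequently $P^n$ and $Q^n$ are mutually contiguous, and their total variation distance tends to zero.
\end{lemma}
\begin{proof}
Under $Q$ the conditional density of $Z$ is the cell average of $f$, which is $f\{1+O(h)\}$. Also $|\theta_*^\tr\phi(\tilde X)-t_0(X)|\le\|\theta_*^\tr\phi-t_0\|_\infty+Ch=o(n^{-1/2})$, and $p$ is bounded away from zero and one. This proves the first claim. The squared Hellinger distance between $P^n$ and $Q^n$ is at most $n$ times that between $P$ and $Q$, and so is $o(1)$.
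\end{proof}

This is the contiguity condition of \citet{LSM25} in its simplest form, where the log-likelihood ratio tends to zero. From now on we work under $Q^n$, and `with high probability' means with $Q^n$-probability tending to one. Expectations without a subscript still refer to $P$.

Let $\G$ be the $\sigma$-field generated by $(\tilde X_i,W_i)$, $i=1,\ldots,n$. Let $\tilde\theta$ maximise $\sum_il(W_i,\theta^\tr\phi(\tilde X_i))$. Under $Q$ this is a maximum likelihood estimator in a correctly specified parametric model, with scores $\tilde S_i=\phi(\tilde X_i)\dot l(W_i,\theta_*^\tr\phi(\tilde X_i))$. It is $\G$-measurable, and hence independent of the offsets. The next lemma, proved in the appendix, shows that it differs from $\widehat\theta$ by much less than the spacing of the scores.

\begin{lemma}\label{lem:mle}
With high probability $\tilde\theta$ and $\widehat\theta$ exist and are unique, and
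\[
\|\tilde\theta-\theta_*\|\lesssim n^{-1/2},\qquad
\Big\|\tilde\theta-\theta_*-\frac1n\sumin I^{-1}\tilde S_i\Big\|\lesssim n^{-1},\qquad
\|\widehat\theta-\tilde\theta\|\lesssim n^{-4/3}.
\]
\end{lemma}

\section{Asymptotic normality}\label{sec:main}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ such that, under Assumptions~\ref{ass:design}--\ref{ass:sieve},
\[
\sqrt n\,(\widehat\tau-\tau)/\sqrt{V_n}\weakconv\normal(0,1)\qquad\text{under }P^n .
\]
\end{theorem}

The idea is to split the estimator into three parts: a linear statistic, a part driven by the outcome errors, and a \emph{matching noise} $R(\widehat\theta)$. The last part is the difficult one. It is stable under changes of $\theta$ smaller than $1/n$, so Lemma~\ref{lem:mle} lets us replace $\widehat\theta$ by $\tilde\theta$. Given $\G$ the parameter is then fixed, and the offsets supply almost all of the variance of $R$.

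To make this precise, let
\[
\Theta_n=\{\theta\in n^{-3}\mathbb Z^k\colon\|\theta-\theta_*\|\le\Lambda^{A_0}n^{-1/2}\},
\]
where the absolute constant $A_0$ is so large that, by Lemma~\ref{lem:mle}, the lattice points nearest to $\widehat\theta$ and $\tilde\theta$ lie in $\Theta_n$ with high probability. This lattice is used only in the proof. It has at most $n^{3k}\le\exp(3\Lambda^2)$ points, and uniformly in $\theta\in\Theta_n$,
\begin{equation}\label{eq:class}
\|q_\theta-p\|_\infty\lesssim n^{-1/2},\qquad c\le q_\theta\le1-c,\qquad c\le\partial q_\theta\le C,\qquad|\partial^2q_\theta|\lesssim1 .
\end{equation}
In particular, $q_\theta(X)$ has a density bounded by $C$. Put $q_{\theta,1}=q_\theta$, $q_{\theta,0}=1-q_\theta$, and
\[
m_\theta(w,s)=\E_Q\{\mu_w(X)\mid W=w,\ q_\theta(X)=s\},\qquad \xi_\theta(x,w)=\mu_w(x)-m_\theta(w,q_\theta(x)).
\]

For each $\theta\in\Theta_n$, partition $[0,1]$ into $N=\lfloor n/\Lambda^4\rfloor$ consecutive intervals $J_1,\ldots,J_N$, called \emph{blocks}, such that $Q(q_\theta(X)\in J_b)=1/N$. A unit belongs to the block that contains its score. A block is \emph{good} if it holds at least $M+1$ and at most $\Lambda^5$ units of each arm. Let $\chi_b$ be the indicator that $J_{b-2},\ldots,J_{b+2}$ are all good, where blocks that do not exist are ignored.

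Suppose that $\chi_b=1$. Then only units in $J_{b-1}\cup J_b\cup J_{b+1}$ can have a match in $J_b$, and the $M+1$ nearest opposite neighbours of these units lie in $J_{b-2}\cup\cdots\cup J_{b+2}$. Hence
\begin{equation}\label{eq:rb}
r_b(\theta)=\chi_b\sum_{i\colon q_\theta(X_i)\in J_b}(2W_i-1)\Big\{\omega_i(\theta)-\frac1{q_{\theta,W_i}(X_i)}\Big\}\xi_\theta(X_i,W_i)
\end{equation}
depends only on the units in these five blocks, and $|r_b(\theta)|\lesssim1$. The matching noise is $R(\theta)=\sum_br_b(\theta)$. Finally, define
\begin{gather*}
D(\theta)=\sumin(2W_i-1)\,\omega_i(\theta)\,\mu_{W_i}(X_i),\qquad \psi(x,w)=\mu_1(x)-\mu_0(x)+\{w-p(x)\}H(x),\\
v_w=\frac{p_w^{-2}-1}{2M},\qquad V_\xi=\E\{v_W\xi_W^2\},\qquad V_\eps=\E\{(p_W^{-2}+v_W)\sigma_W^2\}.
\end{gather*}

\begin{prop}[Expansion]\label{prop:expansion}
With high probability, the following hold for all $\theta\in\Theta_n$.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
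\item $D(\theta)=n\tau+\sumin\{\psi(X_i,W_i)-\E_Q\psi\}-n\gamma^\tr(\theta-\theta_*)+R(\theta)+\tO(n^{1/4})$.
\item $\max_i\omega_i(\theta)\lesssim1$ and $\sumin\omega_i(\theta)^2\sigma_{W_i}^2(X_i)=nV_\eps+\tO(n^{3/4})$.
\item $\sumin|\omega_i(\vartheta)-\omega_i(\theta)|\lesssim1$ for every $\vartheta\in\R^k$ with $\|q_\vartheta-q_\theta\|_\infty\le n^{-2}$.
\end{enumerate}
\end{prop}

\begin{prop}[Stability]\label{prop:stability}
With high probability, $|R(\theta)-R(\theta')|\lesssim n^{3/8}$ for all $\theta,\theta'\in\Theta_n$ with $\|q_\theta-q_{\theta'}\|_\infty\le n^{-5/4}$.
\end{prop}

\begin{prop}[Conditional normality]\label{prop:clt}
For every real $\lambda$, in $Q^n$-probability,
\[
\max_{\theta\in\Theta_n}\big|\E_Q[\exp\{{\rm i}\lambda R(\theta)/\sqrt n\}\mid\G]-\exp(-\lambda^2V_\xi/2)\big|\to0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:contig} it suffices to prove the convergence under $Q^n$. Let $\theta^\circ$ and $\bar\theta$ be the points of $n^{-3}\mathbb Z^k$ nearest to $\widehat\theta$ and $\tilde\theta$. With high probability both are in $\Theta_n$, and
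\[
\|q_{\widehat\theta}-q_{\theta^\circ}\|_\infty\le n^{-2},\qquad\|q_{\theta^\circ}-q_{\bar\theta}\|_\infty\le n^{-5/4}.
\]
With $\eps_i=Y_i-\mu_{W_i}(X_i)$ we have $\sqrt n\,\widehat\tau=n^{-1/2}D(\widehat\theta)+T_n$, where
\[
T_n=n^{-1/2}\sumin(2W_i-1)\,\omega_i(\widehat\theta)\,\eps_i .
\]
Proposition~\ref{prop:expansion}(iii) replaces $D(\widehat\theta)$ by $D(\theta^\circ)$, and part (i) expands the latter. In the expansion, Lemma~\ref{lem:mle} linearises $\theta^\circ-\theta_*$, and Proposition~\ref{prop:stability} replaces $R(\theta^\circ)$ by $R(\bar\theta)$.

Let $\tilde\psi(\tilde X,W)=\E_Q(\psi\mid\tilde X,W)$. This is the cell average in $z$ of a fixed bounded function. Hence $\E_Q(\psi-\tilde\psi)^2\to0$, and $\psi$ may be replaced by $\tilde\psi$ in the centred sum. We arrive at
\begin{equation}\label{eq:three}
\sqrt n(\widehat\tau-\tau)=L_n+n^{-1/2}R(\bar\theta)+T_n+o_{Q^n}(1),
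\end{equation}
where
\[
L_n=n^{-1/2}\sumin\{\tilde\psi(\tilde X_i,W_i)-\E_Q\psi-\gamma^\tr I^{-1}\tilde S_i\}.
\]

We take the three terms in reverse order. Given all the $(X_i,W_i)$, the term $T_n$ is a sum of independent centred variables. By Proposition~\ref{prop:expansion}(ii) and (iii), with high probability its conditional variance is $V_\eps+o(1)$ and the sum of its conditional third absolute moments is $\tO(n^{-1/2})$. Its conditional characteristic function is therefore $\exp(-\lambda^2V_\eps/2)+o_{Q^n}(1)$.

The variable $R(\bar\theta)$ is a function of the $(X_i,W_i)$, and $\bar\theta$ is $\G$-measurable. By Proposition~\ref{prop:clt}, the characteristic function of $n^{-1/2}R(\bar\theta)$ given $\G$ is $\exp(-\lambda^2V_\xi/2)+o_{Q^n}(1)$.

The term $L_n$ is $\G$-measurable, and its summands are i.i.d., centred and $\tO(1)$. Since $\|\tilde S-S\|\lesssim n^{-1/2}$, Lemma~\ref{lem:contig} shows that their variance is $V_L+o(1)$, where
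\[
V_L=\Var(\psi-\gamma^\tr I^{-1}S)=\Var(\mu_1-\mu_0)+V_{\rm proj}.
\]

Conditioning successively, we find that the characteristic function of \eqref{eq:three} is $\exp\{-\lambda^2(V_L+V_\xi+V_\eps)/2\}+o(1)$. Finally, $V_L+V_\xi+V_\eps=V_n$, and $V_{\rm eff}\le V_n\le C$.
\end{proof}

\section{The matching noise}\label{sec:noise}
In this section we prove the three propositions. All bounds are uniform in $\theta\in\Theta_n$.

\subsection{Preliminary lemmas}
The first lemma concerns regressions on the fitted score. It does not require the density of the score to be bounded away from zero. Let $g_w$ be the subdensity of $q_\theta(X)$ on $\{W=w\}$ under $Q$, and put $g=g_0+g_1$.

\begin{lemma}\label{lem:regression}
For $w=0,1$ the following hold.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item A version of $g_w$ has total variation $\tO(1)$.
\item There is a function $\check m_\theta(w,\cdot)$, bounded by $C$ and of total variation $\tO(1)$, such that $\E_Q|m_\theta-\check m_\theta|(w,q_\theta(X))\le C/n$.
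\item $\E_Q\{\xi_\theta(X,w)-\xi_w(X)\}^2\lesssim n^{-1/2}$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. Sums over blocks are easiest to handle when the sample size is Poisson. Let $\Eo$ denote expectation when the pairs $(X_i,W_i)$ form a Poisson process with intensity $nQ$. For fixed $\theta$ we shall repeatedly use that
\begin{equation}\label{eq:marks}
\text{given all scores and treatments, the }\xi_\theta(X_i,W_i)\text{ are independent with mean zero.}
\end{equation}
In particular, $\Eo r_b(\theta)=0$.

\begin{lemma}\label{lem:conc}
Consider at most $\exp(6\Lambda^2)$ finite families $(\zeta_b)_b$ of functions of the point configuration. Suppose that in each family $|\zeta_b|\le B$, and that under the Poisson law the family can be split into at most $C$ classes of independent variables. Then, with high probability under $Q^n$, every family satisfies
\[
\Big|\sum_b(\zeta_b-\Eo\zeta_b)\Big|\lesssim\Big(\sum_b\Eo\zeta_b^2\Big)^{1/2}+B .
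\]
\end{lemma}
\begin{proof}
Apply Bernstein's inequality to each class. Under the Poisson law, the bound fails for a given family with probability at most $C\exp(-\Lambda^3)$. Take a union bound and condition on there being exactly $n$ points, an event of probability at least $1/(e\sqrt n)$.
\end{proof}

For a point $y=(x,w)$ added to the Poisson process, let $\omega_y$ be its weight, let $\chi_y$ be the indicator $\chi_b$ of its block, and put $a_y=\omega_y-1/q_{\theta,w}(x)$. The limiting moments in the next lemma are those of \citet{AI16}. The appendix proves the rate that we need.

\begin{lemma}\label{lem:weights}
Each of the three functions
\[
\Eo(\chi_ya_y),\qquad\Eo(\chi_ya_y^2)-v_w(x),\qquad\Eo(\chi_y\omega_y^2)-p_w(x)^{-2}-v_w(x)
\]
of $y$ has squared $L_2(Q)$ norm $\tO(n^{-1/2})$.
\end{lemma}

Say that there is an \emph{$\eta$-tie at $b$} if $J_{b-2}\cup\cdots\cup J_{b+2}$ contains three distinct units whose scores $s,s',s''$ satisfy $\big||s-s'|-|s-s''|\big|\le4\eta$. Given $s$ and $s'$, this confines $s''$ to a set of length at most $16\eta$. Since $g\le C$, counting triples shows that under the Poisson law
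\begin{equation}\label{eq:tie}
\Pr(\text{there is an $\eta$-tie at }b)\le C(n/N)^2\,n\eta\lesssim n\eta .
\end{equation}
Suppose that $\chi_b=1$ and that there is no $\eta$-tie at $b$. For each unit in $J_{b-1}\cup J_b\cup J_{b+1}$, the distances to its $M$th and $(M+1)$th nearest opposite neighbours then differ by more than $4\eta$. Its matches are thus unchanged if all scores are moved by at most $\eta$.

\subsection{Expansion and stability}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
The expected number of units of each arm in a block is of order $\Lambda^4$. By Chernoff's bound, a given block fails to be good with probability at most $\exp(-c\Lambda^4)$. So with high probability all blocks are good for all $\theta\in\Theta_n$, and we work on this event.

We have $\omega_i(\theta)\lesssim1$. Apply Lemma~\ref{lem:conc} to the variables $\zeta_b=\chi_b\sum\omega_i^2\sigma_{W_i}^2(X_i)$, where the sum is over the units in $J_b$. By the Mecke formula \citep[Theorem~4.1]{LP17} and Lemma~\ref{lem:weights}, their expectations add up to $nV_\eps+\tO(n^{3/4})$. This proves (ii).

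By \eqref{eq:tie} and Lemma~\ref{lem:conc}, the number of $b$ at which there is an $n^{-2}$-tie is $\tO(1)$. Hence only $\tO(1)$ units have different matches under $\vartheta$ and $\theta$. Each of them contributes at most $2$ to the sum in (iii), which proves (iii).

For (i), write $q_i=q_\theta(X_i)$ and
\[
\psi_\theta(x,w)=m_\theta(1,q_\theta(x))-m_\theta(0,q_\theta(x))+(2w-1)\,\xi_\theta(x,w)/q_{\theta,w}(x).
\]
Substituting $\mu_{W_i}(X_i)=\xi_\theta(X_i,W_i)+m_\theta(W_i,q_i)$ in $D(\theta)$, and using both forms in \eqref{eq:estimator}, we get
\begin{align*}
D(\theta)={}&R(\theta)+\sumin\psi_\theta(X_i,W_i)\\
&+\sumin(2W_i-1)\Big\{m_\theta(1-W_i,q_i)-\frac1M\sum_{j\in\mathcal J_i(\theta)}m_\theta(1-W_i,q_j)\Big\}.
\end{align*}
The last sum is $\tO(1)$. To see this, first replace $m_\theta$ by $\check m_\theta$. Each term is then bounded by the variation of $\check m_\theta$ over three adjacent blocks, and each block holds $\tO(1)$ units, so Lemma~\ref{lem:regression}(ii) applies. The error of the replacement is at most $\tO(1)$ times $\sum_{i,w}|m_\theta-\check m_\theta|(w,q_i)$. This sum has bounded terms and bounded expectation. By Bernstein's inequality it is $\tO(1)$ for all $\theta\in\Theta_n$, with high probability.

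Next, $\psi=\bar\mu_1(p)-\bar\mu_0(p)+(2w-1)\xi_w/p_w$. So $\E_Q(\psi_\theta-\psi)^2\lesssim n^{-1/2}$ by \eqref{eq:class} and Lemma~\ref{lem:regression}(iii). Bernstein's inequality and a union bound give, with high probability,
\[
\sumin\{\psi_\theta(X_i,W_i)-\E_Q\psi_\theta\}=\sumin\{\psi(X_i,W_i)-\E_Q\psi\}+\tO(n^{1/4}).
\]

It remains to compute $\E_Q\psi_\theta$. By the definition of $m_\theta$,
\[
\E_Q\{\tilde p\,\xi_\theta(X,1)/q_\theta\}=\E_Q\{(1-\tilde p)\,\xi_\theta(X,0)/(1-q_\theta)\}=0 .
\]
Therefore
\[
\E_Q\psi_\theta=\E_Q(\mu_1-\mu_0)-\E_Q\Big[(q_\theta-\tilde p)\Big\{\frac{\xi_\theta(X,1)}{q_\theta}+\frac{\xi_\theta(X,0)}{1-q_\theta}\Big\}\Big].
\]
The first term is $\tau+O(h)$. The expression in braces is within $\tO(n^{-1/4})$ of $H$ in $L_2(Q)$. Also $q_\theta-\tilde p=F'(t_0)\phi^\tr(\theta-\theta_*)+\tO(h)$, and this is $\tO(n^{-1/2})$. Hence $\E_Q\psi_\theta=\tau-\gamma^\tr(\theta-\theta_*)+\tO(n^{-3/4})$, and (i) follows.
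\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Put $\delta=n^{-5/4}$, and fix a pair $\theta,\theta'$ as in the statement. Let $\rho_\theta(x)=Q(q_\theta(X)\le q_\theta(x))$, so that the blocks correspond to intervals of length $1/N$ for $\rho_\theta$. The densities of the scores are bounded, so $\|\rho_\theta-\rho_{\theta'}\|_\infty\le C\delta<1/N$. It follows that $\zeta_b=r_b(\theta)-r_b(\theta')$ depends only on the units in the blocks $J_{b-3},\ldots,J_{b+3}$ of $\theta$. Also $|\zeta_b|\lesssim1$ and $\Eo\zeta_b=0$.

Let $\mathcal A_b$ be the event that there is no $\delta$-tie at $b$ for $\theta$, and that no unit has $\rho_\theta$ within $C\delta$ of any of the points $(b-3)/N,\ldots,(b+2)/N$. By \eqref{eq:tie}, its complement has probability $\tO(n\delta)$. On $\mathcal A_b$ the five blocks around $b$ hold the same units for $\theta$ and for $\theta'$, so $\chi_b$ is the same for both. If $\chi_b=1$, the units in $J_b$ also have the same weights for both. By the Cauchy--Schwarz inequality, on $\mathcal A_b$,
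\[
\zeta_b^2\lesssim\sum_{i\colon q_\theta(X_i)\in J_b}\big[\delta^2+\{\xi_\theta(X_i,W_i)-\xi_{\theta'}(X_i,W_i)\}^2\big].
\]
By Lemma~\ref{lem:regression}(iii), $\sum_b\Eo\zeta_b^2\lesssim n^2\delta+n^{1/2}\lesssim n^{3/4}$. Now apply Lemma~\ref{lem:conc} to all the pairs.
\end{proof}

\subsection{Conditioning on the coarsened data}
The point of the next proof is that conditioning on $\G$ removes a negligible part of the variance of $R(\theta)$.

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Group the blocks into consecutive runs of $\lceil Nh\rceil$ blocks, the last run possibly being shorter. Let $G_j$ be the sum of the $r_b(\theta)$ over the $j$th run. There are at most $Cn^{5/6}$ runs, and $|G_j|\lesssim n^{1/6}$.

Since $|\rho_\theta(X)-\rho_\theta(\tilde X)|\le Ch$, the variable $G_j$ depends only on the units for which $\rho_\theta(\tilde X_i)$ lies in a fixed interval of length $Ch$ around the run. The offsets are independent of each other and of $\G$. This has two consequences.
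\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Given $\G$, the sequence $(G_j)$ is $m$-dependent for some $m\le C$.
\item The variables $\Phi_j=\E_Q(G_j\mid\G)$ and $\Psi_j=\sum_{|j'-j|\le m}\Cov_Q(G_j,G_{j'}\mid\G)$ are functions of the coarsened points in such an interval, with a larger $C$.
\end{enumerate}
The functions in (b) are obtained by integrating out the offsets. They are therefore the same for fixed and for Poisson sample size, and Lemma~\ref{lem:conc} applies to them.

\emph{Step 1.} We show that
\begin{equation}\label{eq:sensitive}
\sum_j\Eo\Phi_j^2\lesssim n^{5/6}.
\end{equation}
Let $\nabla_yG_j$ be the change in $G_j$ when the point $y$ is added. The Poisson Poincar\'e inequality \citep[Theorem~18.7]{LP17} bounds the variance of a square integrable functional by the expected squared change from adding a point, integrated against the intensity. Apply it to the coarsened process, and use Jensen's inequality for the offset of the added point. As $\Eo\Phi_j=0$, this gives
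\begin{equation}\label{eq:poincare}
\Eo\Phi_j^2\le n\int\Eo\big[\{\Eo(\nabla_yG_j\mid\G)\}^2\big]\dd Q(y).
\end{equation}
For given $y$, the variable $\nabla_yG_j$ vanishes for all but at most three values of $j$, and it is $\tO(1)$. It depends only on the units with scores in $J(y)$, the union of the nine blocks centred at the block of $y$.

The integrand in \eqref{eq:poincare} equals $\Eo\{\nabla_yG_j(\mathcal N)\nabla_yG_j(\mathcal N')\}$. Here $\mathcal N$ and $\mathcal N'$ have the same coarsened points and independent offsets. Divide the units according to whether their score lies in $J(y)$ in $\mathcal N$ only, in $\mathcal N'$ only, in both, or in neither. These four classes are independent Poisson processes.

Since $\partial q_\theta\ge c$, a fresh offset puts a given unit in $J(y)$ with probability at most $C|J(y)|/h$, where $|J(y)|$ is the length of $J(y)$. The class `both' is therefore nonempty with probability at most $C(n/N)|J(y)|/h$. If this class is deleted, the two factors become independent. Hence
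\[
\Eo\big[\{\Eo(\nabla_yG_j\mid\G)\}^2\big]\le(\Eo\nabla_yG_j)^2+\tO(|J(y)|/h).
\]
By \eqref{eq:marks}, all points other than $y$ contribute zero to $\Eo\nabla_yG_j$. So $|\Eo\nabla_yG_j|\le C|\Eo(\chi_ya_y)|$. Moreover, $\int|J(y)|\dd Q(y)\le9/N$, because the lengths of the blocks add up to one. Summing \eqref{eq:poincare} over $j$ and using Lemma~\ref{lem:weights}, we get
\[
\sum_j\Eo\Phi_j^2\lesssim n^{1/2}+1/h,
\]
which is \eqref{eq:sensitive}.

\emph{Step 2.} By \eqref{eq:marks}, the Mecke formula, and Lemmas~\ref{lem:regression}(iii) and~\ref{lem:weights},
\[
\Eo R(\theta)^2=n\int\Eo(\chi_ya_y^2)\,\xi_\theta(y)^2\dd Q(y)=nV_\xi+\tO(n^{3/4}).
\]
The $\Phi_j$ are centred and have finite range of dependence, so $\Eo(\sum_j\Phi_j)^2\lesssim n^{5/6}$ by \eqref{eq:sensitive}. By the law of total variance, $\sum_j\Eo\Psi_j=nV_\xi+\tO(n^{5/6})$. Now apply Lemma~\ref{lem:conc} to $(\Phi_j)$ and to $(\Psi_j)$, noting that $|\Psi_j|\lesssim n^{1/3}$. With high probability, for all $\theta\in\Theta_n$,
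\begin{equation}\label{eq:moments}
|\E_Q\{R(\theta)\mid\G\}|\lesssim n^{5/12},\qquad\Var_Q\{R(\theta)\mid\G\}=nV_\xi+\tO(n^{5/6}).
\end{equation}

\emph{Step 3.} Let $T_1,T_2,\ldots$ be a finite sequence of centred $m$-dependent variables whose sum has variance $s^2$. By \citet[Theorem~2.6]{CS04}, the Kolmogorov distance between the standardised sum and $\normal(0,1)$ is at most $75(10m+1)^2s^{-3}\sum_j\E|T_j|^3$.

We apply this given $\G$ to the variables $G_j-\Phi_j$, whose third absolute moments add up to $\tO(n^{5/6+1/2})$. If the conditional variance in \eqref{eq:moments} exceeds $n^{19/20}$, the Kolmogorov distance is $\tO(n^{-11/120})$. If it does not, then both $V_\xi$ and the conditional second moment of $R(\theta)/\sqrt n$ are $o(1)$. Since $V_\xi\le C$, the proposition follows from \eqref{eq:moments} in either case.
\end{proof}

\section{Applications}\label{sec:applications}
We now check Assumption~\ref{ass:sieve} in the two situations described in the introduction.

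\subsection{Logit and probit scores}
Let $\phi$ be fixed. The standard case is $\phi(x)=(1,z,u^\tr)^\tr$ with $u$ bounded.

\begin{corollary}\label{cor:parametric}
Suppose that Assumptions~\ref{ass:design} and~\ref{ass:score} hold, that $p=F(\theta_*^\tr\phi)$, that $\phi$, $\partial\phi$ and $\partial^2\phi$ are bounded, and that $\E\,\phi\phi^\tr$ is nonsingular. Then, for each fixed $M$, matching on the maximum likelihood estimate of the score gives
\[
\sqrt n(\widehat\tau-\tau)\weakconv\normal(0,V_{\rm eff}+V_{\rm match}+V_{\rm proj}).
\]
\end{corollary}
\begin{proof}
Assumption~\ref{ass:sieve} holds with no approximation error, and $V_n$ does not depend on $n$.
\end{proof}

To recognise the formula of \citet{AI16}, put $\bar\sigma_w^2=\E(\sigma_w^2+\xi_w^2\mid p)$, the variance of the outcome in arm $w$ given the score. Computing $\Var\psi$ from its two expressions shows that the limiting variance equals
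\[
\Var\{\bar\mu_1(p)-\bar\mu_0(p)\}+\sum_{w=0}^1\E\Big[\bar\sigma_w^2\Big\{\frac1{p_w}+\frac1{2M}\Big(\frac1{p_w}-p_w\Big)\Big\}\Big]-\gamma^\tr I^{-1}\gamma .
\]
Our regularity conditions and theirs are not nested. We ask more of the density of the continuous covariate and of the moments of $Y$. In return, the regularity of the regressions on nearby, incorrect scores is derived in Lemma~\ref{lem:regression} instead of being assumed.

\subsection{Series estimates of the score}
Let $X$ take values in $[0,1]^d$, with first coordinate $Z$ and with a Lebesgue density bounded away from zero and infinity. Suppose that $t_0$ has continuous derivatives up to order $s$, where $s\ge3$ is an integer. Let $\phi$ consist of the $k$ tensor product B-splines of order $s+1$ on a uniform grid, multiplied by $\sqrt k$. With the logit link, $q_{\widehat\theta}$ is a spline version of the series logit estimator of \citet{HIR03}.

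\begin{corollary}\label{cor:series}
Suppose in addition that Assumptions~\ref{ass:design} and~\ref{ass:score} hold, that $k^{2s/d}/n\to\infty$, and that $k\le n^{\kappa/3}$. For each fixed $M$,
\[
\sqrt n(\widehat\tau-\tau)\weakconv\normal(0,V_{\rm eff}+V_{\rm match}).
\]
If instead $M\to\infty$ with $M\le n^\kappa$, then $\sqrt n(\widehat\tau-\tau)\weakconv\normal(0,V_{\rm eff})$.
\end{corollary}
\begin{proof}
We use standard properties of B-splines \citep[Chapter~12]{Sch07}. The eigenvalues of $\E\,\phi\phi^\tr$ are bounded below, and $\|\partial^j\phi\|\le Ck^{1/2+j/d}\le k^3$ for $j\le2$ and large $k$. There is a spline that approximates $t_0$ uniformly within $Ck^{-s/d}$, and whose derivative approximates $\partial t_0$ within $Ck^{-(s-1)/d}$. So Assumption~\ref{ass:sieve} holds. Further,
\[
V_{\rm proj}=\min_\theta\E\Big[p(1-p)\Big\{H-\frac{F'(t_0)}{p(1-p)}\,\theta^\tr\phi\Big\}^2\Big]\to0,
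\]
because splines on increasingly fine grids approximate every function in $L_2$. Finally, $V_{\rm match}\le C/M$.
\end{proof}

The conditions on $k$ can be met whenever $s>3d/(2\kappa)$. The regression functions need only be bounded, and Lipschitz in the first coordinate.

Estimating the score nonparametrically thus removes $V_{\rm proj}$, as it does for weighting, but leaves $V_{\rm match}$ unchanged. That term involves the variance of the outcome given the score, not given all the covariates. It can therefore be positive even when the outcomes are deterministic functions of $(X,W)$.

\section{Conclusion}\label{sec:concl}
We have derived the limit distribution of nearest neighbour matching on a propensity score fitted by maximum likelihood, for parametric and for series models, without discretising the estimate. The contiguous approximating model separates the data into a coarse part, which determines the fitted score to within $o(1/n)$, and independent offsets, which generate the matching noise.

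The results have two limitations. The constant $\kappa$ produced by the proof is small and has not been optimised, so Corollary~\ref{cor:series} requires a very smooth score. We also need one continuous covariate in which the score is strictly monotone. The effect on the treated and the estimation of $V_n$ have not been considered.

\appendix
\section{Technical results}

\begin{proof}[Proof of Lemma~\ref{lem:mle}]
Let $\ell_n$ and $\tilde\ell_n$ be the average log-likelihoods based on the $X_i$ and on the $\tilde X_i$. Both are concave. On the ball $\|\theta-\theta_*\|\le n^{-1/4}$ their third derivatives are $\tO(1)$, and their Hessians differ by $\tO(h)$.

Under $Q$ the $\tilde S_i$ are centred, and the expected Hessian of $\tilde\ell_n$ at $\theta_*$ is $-I+\tO(n^{-1/2})$. By Chebyshev's inequality, with high probability the gradient of $\tilde\ell_n$ at $\theta_*$ is $\tO(n^{-1/2})$ and its Hessian there is $-I+\tO(n^{-1/2})$. The smallest eigenvalue of $I$ is at least $c/\Lambda$. So both Hessians have all eigenvalues below $-c/(2\Lambda)$ throughout the ball. By concavity, $\tilde\theta$ exists, is unique and satisfies the first bound. A Taylor expansion of the likelihood equation gives the second.

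Since the gradient of $\tilde\ell_n$ vanishes at $\tilde\theta$, a Taylor expansion in $z$ shows that the gradient of $\ell_n$ at $\tilde\theta$ equals
\[
\frac1n\sumin(Z_i-\tilde Z_i)\,e_i+\tO(h^2),
\]
where the vectors $e_i$ are $\G$-measurable and $\tO(1)$. The offsets are centred, mutually independent and independent of $\G$. By Chebyshev's inequality, this gradient is $\tO(hn^{-1/2})=\tO(n^{-4/3})$ with high probability. The bound on the Hessian of $\ell_n$ now gives the assertions about $\widehat\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regression}]
Write $q=q_\theta$, and let $f_w(z\mid u)$ be the subdensity of $Z$ on $\{W=w\}$ given $U=u$ under $Q$. It lies between $c$ and $C$, is constant on cells, and has jumps of at most $Ch$ between cells.

For a function $\varphi$ equal to $1$ or $\mu_w$, let $n_\varphi(s)$ be the integral, over the distribution of $U$, of $\varphi f_w/\partial q$ evaluated at the point $z$ where $q(z,u)=s$. The integrand is taken to be zero if there is no such point. Then $g_w=n_1$ and $m_\theta(w,\cdot)=n_{\mu_w}/n_1$. Let $\nu$ be the sum of Lebesgue measure on $[0,1]$, masses $h$ at the cell boundaries, and unit masses at $0$ and $1$. Let $\alpha_z$ be the distribution of $q(z,U)$. By \eqref{eq:class} and the Lipschitz conditions, for $s<s'$,
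\begin{equation}\label{eq:incr}
|n_\varphi(s')-n_\varphi(s)|\lesssim\int\alpha_z([s,s'])\dd\nu(z).
\end{equation}
Since $\nu$ has bounded mass, this proves (i).

For (ii), put $\check m=n_{\mu_w}/(g_w+1/n)$. Then $g_w|m_\theta-\check m|\le C/n$ and $g\le Cg_w$, which gives the bound on the expectation. As $|n_{\mu_w}|\le Cg_w$, inequality \eqref{eq:incr} yields
\begin{equation}\label{eq:incr2}
|\check m(s')-\check m(s)|\lesssim\int\frac{\alpha_z([s,s'])}{\max\{g_w(s),g_w(s')\}+1/n}\dd\nu(z).
\end{equation}
Let $c_1$ be the lower bound on $\partial q$. It suffices to bound the variation of $\check m$ on an interval of length $c_1/2$. Let $s_0<s_1<\cdots$ be a finite partition of such an interval.

Suppose that $z\le1/2$, and put $A_j=\alpha_z([s_0,s_j])$ and $A_{-1}=0$. If $q(z,u)\in[s_0,s_j]$, then $q(0,u)\le s_j\le q(1,u)$. Hence $g_w(s_j)\ge cA_j$. Also $\alpha_z([s_{j-1},s_j])\le A_j-A_{j-2}$. The sum over the partition of the integrands in \eqref{eq:incr2} is therefore at most
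\[
C\sum_{j\ge1}\frac{A_j-A_{j-2}}{A_j+1/n}\le2C\sum_{j\ge0}\frac{A_j-A_{j-1}}{A_j+1/n}\le2C\log(1+n).
\]
For $z>1/2$ the same argument applies with left and right exchanged. Integrating over $z$ proves (ii). The argument also applies with $(P,p)$ in place of $(Q,q)$, and gives a corresponding approximation $\check\mu$ of $\bar\mu_w$.

For (iii), let $\|\cdot\|$ be the $L_2$ norm under $P$ restricted to $\{W=w\}$, and write $m=m_\theta(w,\cdot)$. Both $p(X)$ and $q(X)$ have bounded densities. So for any function $\varphi$,
\[
\E|\varphi(p)-\varphi(q)|\le C\|p-q\|_\infty\,{\rm TV}(\varphi),
\]
where ${\rm TV}$ denotes total variation. Consequently, the uniformly bounded functions $\check m(p)$ and $\check\mu(q)$ are within $\tO(n^{-1/2})$ in $L_1(P)$ of $m(q)$ and $\bar\mu_w(p)$, respectively.

Under $Q$ restricted to $\{W=w\}$, the function $m(q)$ is the best approximation of $\mu_w$ by a function of $q$. Together with Lemma~\ref{lem:contig}, this gives
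\begin{align*}
\|\mu_w-\check m(p)\|^2&\le\|\mu_w-m(q)\|^2+\tO(n^{-1/2})\le\|\mu_w-\check\mu(q)\|^2+\tO(n^{-1/2})\\
&\le\|\mu_w-\bar\mu_w(p)\|^2+\tO(n^{-1/2}).
\end{align*}
In this norm $\bar\mu_w(p)$ is the projection of $\mu_w$ on the functions of $p$. By Pythagoras' theorem, $\|\check m(p)-\bar\mu_w(p)\|^2\lesssim n^{-1/2}$. Hence $\|m(q)-\bar\mu_w(p)\|^2\lesssim n^{-1/2}$, and (iii) follows because $p_w\ge c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $y=(x,w)$ have score $s$, with $g(s)>0$. Let $d_-$ and $d_+$ be the distances from $s$ to the $M$th score of arm $w$ on the left and on the right. A unit of the other arm has $y$ among its matches exactly when its score lies in $(s-d_-/2,s+d_+/2)$.

Suppose first that the scores of the two arms form homogeneous Poisson processes on $\R$, with intensities $ng_0(s)$ and $ng_1(s)$. Put $\pi=g_w(s)/g(s)$ and $\beta=(1-\pi)/\pi$. The number of times that $y$ is used is then mixed Poisson with mean $\beta\Gamma/2$, where $\Gamma$ is the sum of $2M$ independent standard exponential variables. The resulting weight $\omega^*$ has
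\[
\E\,\omega^*=1/\pi,\qquad\Var\omega^*=(\beta+\beta^2/2)/M=(\pi^{-2}-1)/(2M),
\]
and its fourth moment is bounded uniformly in $M$. By \eqref{eq:class} and Lemma~\ref{lem:contig}, both $\pi$ and $q_{\theta,w}(x)$ are within $\tO(n^{-1/2})$ of $p_w(x)$.

Now couple the homogeneous processes with the actual ones on the interval $\mathcal I_s$ with centre $s$ and half-length $\Lambda^5/\{ng(s)\}$. They can be made to agree there, except with probability at most
\[
n\sum_{w'}\int_{\mathcal I_s}|g_{w'}(s')-g_{w'}(s)|\dd s' .
\]
Except with probability $C/n$, we have $\chi_y=1$ and the homogeneous process has $M$ points of arm $w$ on each side of $s$ within $\mathcal I_s$. When all these events occur, $\chi_y\omega_y=\omega^*$. Let $e(y)$ be the probability that one of them fails.

The set where $g(s)\le n^{-1/2}$ has $Q$-probability at most $n^{-1/2}$. Elsewhere $\mathcal I_s$ is contained in $[s-\eta,s+\eta]$, with $\eta=\Lambda^5n^{-1/2}$, and $g(s)\,n|\mathcal I_s|=2\Lambda^5$. Writing ${\rm osc}$ for oscillation, Lemma~\ref{lem:regression}(i) gives
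\[
\int e\dd Q\lesssim n^{-1/2}+\sum_{w'}\int{\rm osc}(g_{w'};[s-\eta,s+\eta])\dd s\lesssim n^{-1/2}.
\]
Since $\chi_y\omega_y\lesssim1$ and $\E(\omega^*)^4\le C$, the Cauchy--Schwarz inequality yields
\[
|\Eo(\chi_y\omega_y^j)-\E(\omega^*)^j|\lesssim e(y)^{1/2},\qquad j=0,1,2 .
\]
Squaring and integrating over $y$ completes the proof.
\end{proof}

\end{document}
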